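# Stationary states of the Kawasaki dynamics and uniqueness of the infinite-volume canonical ensemble in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider unbounded real spins on $\mathbb Z^d$ with a possibly non-convex, finite-range Hamiltonian, evolving by the conservative Ginzburg–Landau (Kawasaki) dynamics. We assume that the grand canonical ensemble satisfies a uniform logarithmic Sobolev inequality. We show that, in every dimension, each stationary measure with bounded second moments is a mixture of Gibbs measures. The measure is not assumed to be translation invariant. Hence there is exactly one such stationary state, and exactly one such canonical Gibbs measure, for each mean spin. The classical free energy method gives this classification only for $d\le2$. We also show that, from any initial law with bounded second moments, the time-averaged dynamics reaches local equilibrium at every single site at a polynomial rate. The main ingredient is a Hölder-type estimate for the local entropy production.

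## 1. Introduction

Are the Gibbs states the only states in which an infinite system can remain forever? If the dynamics conserves a quantity, one expects a family of equilibria labelled by its density, and nothing else. The difficulty is to exclude states that are fed from infinity and dissipate free energy at a constant rate.

We study this question for spins $x_i\in\mathbb R$, $i\in\mathbb Z^d$, with a finite-range Hamiltonian $H$. In a finite volume there are two ensembles. The grand canonical ensemble (gce) has density proportional to $\exp(\sigma\sum x_i-H)$. The canonical ensemble (ce) is the gce conditioned on the mean spin. The Kawasaki dynamics conserves the spin and is reversible for both.

Kwon and Menz [KM1] transferred the decay of correlations from the gce to the ce on the one-dimensional lattice, in order to address the uniqueness of the ce in infinite volume. They expected their results to extend to other lattices whenever the gce mixes well. In [KM2] they obtained a uniform logarithmic Sobolev inequality (LSI) for the one-dimensional ce, which controls the dynamics in finite volume. We prove uniqueness in all dimensions and in a stronger form: it holds among all stationary states of the dynamics, reversible or not.

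The classical tool for such statements is the free energy method. It shows that *translation invariant* stationary measures are Gibbs or canonical Gibbs [Ho, Ge]. Without translation invariance it works for $d\le2$, as found by Holley and Stroock [HS] and extended to unbounded spins by Fritz [F1]; see also [F2, BRW]. For $d\ge3$, the classifications and the results on pointwise local equilibrium that we know for conservative systems rely on duality, monotonicity or convexity; see [Li, Chapter VIII] and [La]. None of these is available for a double-well potential. The hydrodynamic theory [GPV, Re] does cover such potentials, but it controls only spatial averages. To our knowledge, the theorems below are new for $d\geq3$ even for non-interacting double-well spins.

The barrier at $d=3$ has a simple cause. The free energy method bounds the entropy production in a cube of side $r$ by $Cr^{d-2}$, which allows a steady current into a bounded region when $d\ge3$. For example, take non-interacting spins in an external field equal to the lattice Green function. This measure has bounded moments, approaches equilibrium at infinity, and satisfies the stationarity equation for every test function that does not involve $x_0$. Yet it is not an equilibrium state. A proof must therefore carry information from large scales down to a single site.

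We do this by showing that the normalized entropy production $r^{2-d}\mathcal D(r)$ is halved when $r$ is divided by a bounded factor, up to an error $O(r^{-d})$. The essential point is that the errors made by assuming local equilibrium are either small multiples of $\mathcal D$ itself or of the size of thermal noise. The iteration over scales follows the pattern of large-scale regularity theory [AL, AKM]. An $L^2$ Caccioppoli inequality for particle systems appears in [GGM], and the use of a Green function as a weight comes from the theory of elliptic systems [HW]. To relate different scales we need only the LSI of the gce, because unobserved spins can serve as a reservoir for the observed ones (Lemma 3.5).

Some questions remain open:

- Does the classification hold for non-gradient dynamics, such as the Kawasaki dynamics of the Ising lattice gas?
- Can one allow super-quadratic potentials, or remove the time average in Theorem 2.7?
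- What happens for $d\ge3$ at phase coexistence, where our hypothesis fails?

Section 2 contains the setting and the main results, and Section 3 the auxiliary lemmas. In Section 4 we prove the decay of the entropy production. In Section 5 we deduce the main results.

### Conventions and notation

- $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$. Lattice distances refer to the maximum norm. The $R$-neighborhood of $Q$ is $Q^+$, where $R$ is the range of the interaction.
- For an edge $e=(i,j)$, oriented in a coordinate direction, $\nabla_ef=f_j-f_i$ and $\bar f_e=(f_i+f_j)/2$. The lattice Laplacian is $\Delta$.
- For functions of the spins, $\partial_i=\partial/\partial x_i$, $\partial F$ is the gradient, $D_e=\partial_j-\partial_i$, and $\operatorname{Lip}F$ is the Euclidean Lipschitz constant.
- $a\lesssim b$ means $a\le Cb$. The constants $c,C$ depend only on the model and on any fixed test function $g$, unless other dependence is indicated.
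- The scales $\ell,r,L$ are large integers. We set $K_\ell(j)=\prod_{a=1}^d\ell^{-2}(\ell-|j_a|)_+$. This is an even probability kernel on $\Lambda_\ell$ with $K_\ell\le\ell^{-d}$ and $|\nabla K_\ell|\le\ell^{-d-1}$.

## 2. Setting and main results

Let $d\ge1$. The formal Hamiltonian is
$$H(x)=\frac12\sum_{i,j}M_{ij}x_ix_j+\sum_iW(x_{i+\cdot}).$$
We assume the following:

- $M$ is symmetric, translation invariant, of finite range, and strictly diagonally dominant: $\sum_{j\ne i}|M_{ij}|<M_{ii}=1$.
- $W$ is a $C^2$ function of finitely many spins, with bounded first and second derivatives.

The choice $W=\psi_b(x_0)$ gives the translation invariant version of the model of [KM1]. Many-body interactions are also allowed. We write $p_i=\partial_iH$. This is a Lipschitz function of the spins within distance $R$ of $i$, and $p-Mx$ is bounded.

For a finite set $Q$ and $\sigma\in\mathbb R$, the gce with boundary values $x$ is
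$$\mu^{Q,\sigma}_x(dx_Q)\propto\exp\Big(\sigma\sum_{j\in Q}x_j-H(x)\Big)dx_Q .$$
Throughout the article we make the following assumption.

**(LSI)** There is $\varrho>0$ such that every $\mu=\mu_x^{Q,\sigma}$ satisfies $\operatorname{Ent}_\mu(f^2)\le\frac2\varrho\,\mu(|\partial f|^2)$.

**Remark 2.1.** This is the standard mixing condition for unbounded spins [Yo]. For $W=\psi_b(x_0)$ with $\psi_b$ bounded, it holds at any interaction strength if $d=1$ [Ze, MN]. In every dimension it holds for any such $\psi_b$ if the off-diagonal part of $M$ is small [OR]. It also holds whenever $H$ is uniformly convex.

Under (LSI), the gce converges as $Q\uparrow\mathbb Z^d$ to a translation invariant Gibbs measure $\mu^\sigma$. Moreover $m(\sigma):=\mu^\sigma(x_0)$ is an increasing bi-Lipschitz bijection of $\mathbb R$ (Lemma 3.1).

The Kawasaki dynamics is
$$dx_i=(\Delta p)_i\,dt+\sqrt2\Big(\sum_{e=(j,i)}d\beta_e-\sum_{e=(i,j)}d\beta_e\Big),$$
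where the $\beta_e$ are independent Brownian motions. The drift is globally Lipschitz in exponentially weighted $\ell^2$ spaces, so the equation is well posed there. Its generator is
$$\mathcal LF=\sum_e\big(D_e^2F-\nabla_ep\;D_eF\big).$$

**Definition 2.2.** A probability measure $\nu$ on $\mathbb R^{\mathbb Z^d}$ has *bounded second moments* if $\sup_i\nu(x_i^2)<\infty$. It is *stationary* if $\nu(\mathcal LF)=0$ for every smooth, compactly supported function $F$ of finitely many spins.

Every invariant measure of the dynamics with bounded second moments is stationary in this sense.

**Theorem 2.3 (Classification of the stationary states).** *A probability measure $\nu$ with bounded second moments is stationary if and only if*
$$\nu=\int\mu^\sigma\,\pi(d\sigma)$$
*for a probability measure $\pi$ on $\mathbb R$ with finite second moment.*

**Remark 2.4.** A growth condition is necessary. For non-interacting spins, the product measure in the linear external field $\sigma_i=i_1$ is stationary and is not such a mixture.

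Following [Ge], we call $\nu$ a *canonical Gibbs measure* if, for every finite $Q$, the law of $x_Q$ given $x_{Q^c}$ and $\sum_Qx_j$ is the corresponding ce. We say that $\nu$ has *mean spin* $m_0$ if $|\Lambda_r|^{-1}\sum_{\Lambda_r}x_j\to m_0$ in probability.

**Corollary 2.5 (Uniqueness).** *For each $m_0\in\mathbb R$ there is exactly one stationary measure, and exactly one canonical Gibbs measure, with bounded second moments and mean spin $m_0$. Both equal $\mu^\sigma$, where $m(\sigma)=m_0$.*

**Remark 2.6.** The DLR equations written in [KM1] prescribe the same mean spin in every finite set. Taken literally, they force $x_i=m_0$ on one-point sets, which is incompatible with two-point sets. This is why we prescribe the mean spin only at infinity.

The last result describes the approach to equilibrium. No spatial average is taken on the observable.

**Theorem 2.7 (Approach to equilibrium).** *Let the law of $x(0)$ have bounded second moments. Let $t$ be an independent exponential time with mean $T\ge2$, and let $g$ be a Lipschitz function of finitely many spins.*

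*(i) Fix $a\in(0,\frac12)$, and define $\sigma_T$ by $m(\sigma_T)=(K_\ell*x(t))_0$ with $\ell=\lceil T^a\rceil$. There are $\kappa>0$ and $C$, independent of $T$, such that*
$$\big|\mathbb E\,g(x(t))-\mathbb E\,\mu^{\sigma_T}(g)\big|\le CT^{-\kappa}.$$

*(ii) Suppose that $\sup_k\mathbb E|(K_\ell*x(0))_k-m(\sigma)|^2=O(\ell^{-b})$ for some $\sigma\in\mathbb R$ and $b>0$. There are $\kappa>0$ and $C$, independent of $T$, such that*
$$\big|\mathbb E\,g(x(t))-\mu^\sigma(g)\big|\le CT^{-\kappa}.$$

Part (ii) applies, for example, to every periodic configuration and to its bounded perturbations on a hyperplane.

Theorems 2.3 and 2.7 both follow from Proposition 4.1, which treats stationary and almost stationary measures together. Corollary 2.5 is a consequence of Theorem 2.3.

## 3. Auxiliary lemmas

We begin with standard consequences of (LSI).

**Lemma 3.1.** *Let $f,g$ be Lipschitz functions of finitely many spins, and let $A$ be finite.*

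*(i) Under every gce, $|\operatorname{cov}(f,g)|\lesssim\operatorname{Lip}f\,\operatorname{Lip}g\;e^{-c\operatorname{dist}(\operatorname{supp}f,\operatorname{supp}g)}$.*

*(ii) As $Q\uparrow A^c$, with zero boundary values outside $A$, the quantity $\mu_x^{Q,\sigma}(f)$ has a limit $\mu^\sigma(f|x_A)$. For $A=\emptyset$ this defines a translation invariant Gibbs measure $\mu^\sigma$, and the other limits are its conditional expectations. If $Q\subset A^c$ contains all sites of $A^c$ within distance $n$ of $\operatorname{supp}f$, then for all $x$*
$$|\mu_x^{Q,\sigma}(f)-\mu^\sigma(f|x_A)|\lesssim\operatorname{Lip}f\;e^{-cn}|Q^+|\Big(1+|\sigma|+\max_{Q^+\cup A}|x_k|\Big).$$

*(iii) The function $\sigma\mapsto\mu^\sigma(f)$ is Lipschitz, and $c\le m'\le C$ almost everywhere.*

*(iv) Let $A^\circ=\{i\in A:\operatorname{dist}(i,A^c)\le R\}$. For $j\notin A$,*
$$|\mu^\sigma(x_j|x_A)-m(\sigma)|\lesssim\sum_{i\in A^\circ}e^{-c|i-j|}(1+|\sigma|+|x_i|).\tag{3.1}$$
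*The density $\mu_A^\sigma$ of $x_A$ under $\mu^\sigma$ satisfies*
$$\partial_i\log\mu_A^\sigma=\sigma-\mu^\sigma(p_i|x_A)\quad(i\in\mathbb Z^d),\qquad\partial_\sigma\log\mu_A^\sigma=\sum_{j\in A}(x_j-m(\sigma))+S_A,$$
*where $S_A=\sum_{j\notin A}(\mu^\sigma(x_j|x_A)-m(\sigma))$. The function $S_A$ depends only on $\sigma$ and $x_{A^\circ}$, and it satisfies $|\partial_iS_A|\lesssim1$ and $\mu^\sigma(S_A)=0$.*

*Proof.* Write $\mu=\mu_x^{Q,\sigma}$.

(i) Let $\mathcal S_t$ be the Langevin semigroup of $\mu$. Let $n$ be the distance between the supports, and put $\vartheta_j=\operatorname{dist}(j,\operatorname{supp}f)$. The Hessian of $H$ is bounded and has finite range, so it stays bounded after conjugation by $e^{\pm\vartheta}$. Differentiating the flow gives
$$|e^{\vartheta}\partial\mathcal S_tf|\le e^{Ct}\operatorname{Lip}f,\qquad|e^{-\vartheta}\partial\mathcal S_tg|\le e^{Ct-n}\operatorname{Lip}g .$$
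By the Poincaré inequality, which follows from (LSI),
$$|\operatorname{cov}(f,g)|\le|\operatorname{cov}(\mathcal S_tf,\mathcal S_tg)|+2\int_0^t|\mu(\partial\mathcal S_sf\cdot\partial\mathcal S_sg)|\,ds\lesssim\operatorname{Lip}f\operatorname{Lip}g\,(e^{-ct}+e^{Ct-n}).$$
Take $t$ to be a small multiple of $n$.

(ii) We have
$$\partial_k\mu(f)=\mu(\partial_kf)-\operatorname{cov}(f,p_k)\quad(k\notin Q),\qquad\partial_\sigma\mu(f)=\sum_{j\in Q}\operatorname{cov}(f,x_j).\tag{3.2}$$
Also $\mu(p_j)=\sigma$ for $j\in Q$. Diagonal dominance therefore gives $|\mu(x_j)|\lesssim1+|\sigma|+\max_{Q^+\setminus Q}|x_k|$, and the variances are bounded by (i).

For $Q\subset Q'\subset A^c$, the gce in $Q'$ is an average of gce's in $Q$ over the boundary values in $Q^+\setminus(Q\cup A)$. By (3.2) and (i), each of these values has influence $O(e^{-cn}\operatorname{Lip}f)$. This proves the convergence and the error bound. The DLR equations and translation invariance follow.

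(iii) The upper bounds follow from (3.2) and (i). Let $X=\sum_Qx_j$ and $X'=\sum_Qp_j$. Integration by parts gives $\operatorname{cov}(X,X')=|Q|$ and $\operatorname{var}X'\lesssim|Q|$. Hence $\partial_\sigma\mu(X)=\operatorname{var}X\gtrsim|Q|$. Divide by $|Q|$ and let $Q$ run through growing cubes.

(iv) By (3.2), $\mu^\sigma(x_j|x_A)$ depends on $x_A$ only through $x_{A^\circ}$, with derivatives $O(e^{-c|i-j|})$. Its mean is $m(\sigma)$. This gives (3.1) and the properties of $S_A$. The two derivative formulas hold in finite volume, with the same summable bounds, and pass to the limit. ∎

**Definition 3.2.** Let $T\in[1,\infty]$ and $B\ge1$. A measure $\nu$ is *$(T,B)$-stationary* if $\sup_i\nu(x_i^2)\le B$ and
$$\nu(\mathcal LF)=\frac{\nu(F)-\nu_0(F)}T$$
for the test functions of Definition 2.2. Here $\nu_0$ is a probability measure with $\sup_i\nu_0(x_i^2)\le B$, whose marginal densities on cubes $A$ satisfy $\int\nu_{0,A}\log\nu_{0,A}\le B|A|$. For $T=\infty$ the right-hand side is zero and $\nu_0$ plays no role.

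In the rest of this section and in Section 4, $\nu$ is $(T,B)$-stationary and $\mathbb E$ denotes its expectation. A function of finitely many spins is *admissible* if it is locally Lipschitz and its gradient grows at most linearly. The next lemma uses the mollification argument of [BR].

**Lemma 3.3.** *For finite $A$, the marginal of $\nu$ has a density $\nu_A$ with $\partial\log\nu_A\in L^2(\nu)$. Define*
$$u_i^A=\mathbb E[p_i|x_A]+\partial_i\log\nu_A\qquad(i\in\mathbb Z^d),$$
*where the second term vanishes for $i\notin A$. Then $u_i^A=\mathbb E[u_i^{A'}|x_A]$ whenever $A\subset A'$. Moreover*
$$\mathbb E[Fu_i^A]=\mathbb E[Fp_i-\partial_iF]\qquad\text{for Lipschitz }F(x_A),\tag{3.3}$$
$$\sum_e\mathbb E[\nabla_eu^A\,D_eF]=\frac{\nu_0(F)-\nu(F)}T\qquad\text{for admissible }F(x_A),\tag{3.4}$$
$$\sum_e\mathbb E[\nabla_eu^A\,D_e\log\nu_A]\lesssim\frac{B|A|}T\qquad\text{for cubes }A.\tag{3.5}$$

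*Proof.* It suffices to treat cubes, since smaller sets are obtained by taking marginals. The law of $X=x_A$ satisfies
$$\mathbb E[\mathsf a:\partial^2F+\mathsf b\cdot\partial F]=\frac{\nu(F)-\nu_0(F)}T .$$
Here $\mathsf a$ is the positive definite matrix $-\Delta$ with Dirichlet conditions on $A$, and $\mathsf b=\mathbb E[\Delta p|x_A]\in L^2(\nu)$.

Let $\xi$ be an independent standard Gaussian vector, and let $\nu^\epsilon$ be the density of $X+\epsilon\xi$. It satisfies the same identity, with $\mathsf b^\epsilon=\mathbb E[\mathsf b|X+\epsilon\xi]$ and the mollified measure $\nu_0^\epsilon$. The function $s^\epsilon=\partial\log\nu^\epsilon$ grows at most linearly. Integrating by parts and using a cutoff, we may therefore take $F=\log\nu^\epsilon$. For $\epsilon\le1$ this gives
$$\int(\mathsf as^\epsilon-\mathsf b^\epsilon)\cdot s^\epsilon\,d\nu^\epsilon=\frac{\nu_0^\epsilon(\log\nu^\epsilon)-\nu^\epsilon(\log\nu^\epsilon)}T\lesssim\frac{B|A|}T.$$
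Indeed, $\nu_0^\epsilon(\log\nu^\epsilon)\le\int\nu_0^\epsilon\log\nu_0^\epsilon\le B|A|$, and $-\nu^\epsilon(\log\nu^\epsilon)\lesssim B|A|$ by comparison with a Gaussian.

So the Fisher information of $\nu^\epsilon$ stays bounded as $\epsilon\to0$. Hence $\nu_A$ exists and $s=\partial\log\nu_A\in L^2(\nu)$. Then $s^\epsilon=\mathbb E[s|X+\epsilon\xi]\to s$ and $\mathsf b^\epsilon\to\mathsf b$ in $L^2$, which yields (3.5). Identities (3.3) and (3.4) follow by integration by parts, mollification and cutoff. Identity (3.3) characterizes $u^A$, which gives the projection property. ∎

We think of $u_i^A$ as the local chemical potential. The entropy production and its normalized version are
$$\mathcal D(r)=\sum_{e\subset\Lambda_r}\mathbb E|\nabla_eu^{\Lambda_r}|^2,\qquad\omega(r)=r^{2-d}\mathcal D(r).$$
By the projection property, $\mathcal D$ is nondecreasing. From (3.5) and the Cauchy–Schwarz inequality we get
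$$\mathcal D(r)\lesssim Br^d.\tag{3.6}$$

Below, $u$ stands for $u^{\Lambda_s}$, where $\Lambda_s$ contains all the sets that occur.

**Lemma 3.4.** *For finitely supported coefficients $a_j$,*
$$\mathbb E\Big(\sum a_jp_j\Big)^2\le\mathbb E\Big(\sum a_ju_j\Big)^2+C\sum a_j^2 .$$

*Proof.* Put $X=\sum a_jp_j$. By (3.3), $\mathbb EX^2=\mathbb E[X\sum a_ju_j]+\sum a_ia_j\mathbb E\,\partial_ip_j$. The Hessian of $H$ is a bounded operator, and Young's inequality concludes the proof. ∎

We often combine this lemma with the lattice Poincaré inequality. Suppose that $\sum a_j=0$, that $|a_j|\lesssim r^{-d}$, and that $a$ is supported in a cube $Q$ of side $O(r)$. Then
$$\mathbb E\Big(\sum a_ju_j\Big)^2+\mathbb E\Big(\sum a_jp_j\Big)^2\lesssim r^{2-d}\sum_{e\subset Q}\mathbb E|\nabla_eu|^2+r^{-d}.\tag{3.7}$$

Fix a scale $\ell$ and write $K=K_\ell$. The mesoscopic fields are
$$\rho=\rho^\ell=K*x,\qquad P=P^\ell=K*p.$$
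Our local error is
$$\varepsilon_j=\mathbb E|u_j-(K*u)_j|^2+\ell^{2-d}\sum_{e\subset j+\Lambda_{12\ell}}\mathbb E|\nabla_eu|^2+B\ell^{-d}.$$
For $r\ge\ell$ and $s\ge r+12\ell$, the lattice Poincaré inequality and Lemma 3.4 give
$$\sum_{j\in\Lambda_r}\varepsilon_j\lesssim\ell^2\mathcal D(s)+B(r/\ell)^d,\qquad\sum_{e\subset\Lambda_r}\mathbb E|\nabla_eP|^2\lesssim\mathcal D(s)+r^d\ell^{-d-2}.\tag{3.8}$$
By (3.7), $\mathbb E|P_k-P_j|^2\lesssim\varepsilon_j$ whenever $|k-j|\le10\ell$.

The next lemma says that an unobserved cube fixes the chemical potential of the observed spins nearby.

**Lemma 3.5.** *Suppose that the finite set $D$ is disjoint from $k+\Lambda_\ell$, where $|k-j|\le10\ell$. Then, for every function $\sigma$ of $x_D$,*
$$\mathbb E|u_j^D-\sigma|^2\lesssim\varepsilon_j+\mathbb E|P_j-\sigma|^2 .$$

*Proof.* For $i\notin D$ we have $\mathbb E[u_i|x_D]=\mathbb E[p_i|x_D]$. Therefore
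$$u_j^D-\sigma=\mathbb E\big[u_j-(K*u)_k+P_k-\sigma\,\big|\,x_D\big].\tag{3.9}$$
Apply Jensen's inequality, and use (3.7) to replace $k$ by $j$. ∎

**Lemma 3.6.** *Let $D\supset Q^+$ be finite, and let $\sigma$ be a function of $x_{D\setminus Q}$. Let $\Phi(x_D)$ be $1$-Lipschitz in $x_Q$. Put $\bar\Phi=\mu_x^{Q,\sigma}(\Phi)$ and $I=\sum_{j\in Q}\mathbb E|u_j^D-\sigma|^2$. Then*
$$\mathbb E\big|\mathbb E[\Phi|x_{D\setminus Q}]-\bar\Phi\big|^2\lesssim I,\qquad\mathbb E|\Phi-\bar\Phi|^2\lesssim I+1 .$$

*Proof.* The expected relative Fisher information of $\nu(dx_Q|x_{D\setminus Q})$ with respect to $\mu_x^{Q,\sigma}$ equals $I$. By (LSI), the expected relative entropy is $O(I)$. By Herbst's argument, $\Phi-\bar\Phi$ is uniformly sub-Gaussian under $\mu_x^{Q,\sigma}$. Apply the entropy inequality to multiples of $\Phi-\bar\Phi$, and to $c(\Phi-\bar\Phi)^2$. ∎

**Lemma 3.7 (Equation of state).** *We have $\mathbb E|\rho_j-m(P_j)|^2\lesssim\ell^{-d}\sum_{i\in j+\Lambda_{2\ell}}\varepsilon_i$.*

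*Proof.* Let $Q=j+\Lambda_{2\ell}$, $k=j+5\ell e_1$, $\sigma=P_k$ and $D=Q^+\cup(k+\Lambda_\ell)^+$. The set $D$ misses the cube $j-5\ell e_1+\Lambda_\ell$, so Lemma 3.5 gives $I\lesssim\sum_Q\varepsilon_i$. Apply Lemma 3.6 to $\rho_j$, whose Lipschitz constant is at most $\ell^{-d/2}$. By Lemma 3.1(ii), $\mu_x^{Q,\sigma}(\rho_j)-m(\sigma)$ has $L^2$ norm $O(\sqrt B\,e^{-c\ell})$. Finally, $\mathbb E|P_k-P_j|^2\lesssim\varepsilon_i$ for each $i\in Q$. ∎

**Lemma 3.8.** *Let $g$ be a fixed local Lipschitz function, translated to the site $i$. Let $|A|\lesssim\ell^{2d}$, and suppose that $A$ misses a cube $k+\Lambda_\ell$ with $|k-i|=5\ell$. If $\sigma$ is a function of $x_A$ with $\mathbb E\sigma^2\lesssim B$, then*
$$\mathbb E\big|\mathbb E[g|x_A]-\mu^\sigma(g|x_A)\big|^2\lesssim\sum_{j\in i+\Lambda_\ell}e^{-c|i-j|}\big(\varepsilon_j+\mathbb E|P_j-\sigma|^2\big).$$

*Proof.* For $0\le n\le\ell$ put $Q_n=(i+\Lambda_n)\setminus A$ and $g_n=\mu_x^{Q_n,\sigma}(g)$, and let $g_{-1}=g$. Then $\mu_x^{Q_n,\sigma}(g_{n-1})=g_n$. By (3.2) and Lemma 3.1(i), the function $g_{n-1}$ is $Ce^{-cn}$-Lipschitz in $x_{Q_n}$.

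Apply Lemmas 3.6 and 3.5 with $D=A\cup Q_n^+\cup\operatorname{supp}g$, and project onto $x_A$. This gives
$$\mathbb E\big|\mathbb E[g_{n-1}-g_n|x_A]\big|^2\lesssim e^{-cn}\sum_{j\in Q_n}\big(\varepsilon_j+\mathbb E|P_j-\sigma|^2\big).$$
Sum the $L^2$ norms over $n$ and use the Cauchy–Schwarz inequality. By Lemma 3.1(ii), the remainder satisfies $\mathbb E|g_\ell-\mu^\sigma(g|x_A)|^2\lesssim Be^{-c\ell}\lesssim\varepsilon_i$. ∎

## 4. Decay of the entropy production

The following estimate is the core of the article.

**Proposition 4.1.** *There is $\alpha>0$ such that every $(T,B)$-stationary measure satisfies*
$$\omega(r)\lesssim B\,(1+r^2/T)\qquad(r\ge1),\tag{4.1}$$
$$\omega(r)\lesssim B\big((r/\sqrt T)^\alpha+r^{-d}\big)\qquad(1\le r\le\sqrt T).\tag{4.2}$$

We derive it from two statements about the oscillation
$$\mathcal O_\ell(r)=r^{-d}\sum_{j\in\Lambda_r}\mathbb E\big|P^\ell_j-\operatorname{avg}_{\Lambda_r}P^\ell\big|^2 .$$
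The first bounds the microscopic entropy production by this mesoscopic quantity.

**Proposition 4.2 (Caccioppoli inequality).** *For each $\gamma\in(0,1)$ there are $\epsilon_\gamma>0$ and $C_\gamma$ such that, for large $r$ and $\sqrt r\le\ell\le\epsilon_\gamma r$,*
$$\omega(r)\le\gamma\,\omega(8r)+C_\gamma\big(\mathcal O_\ell(4r)+B\ell^{-d}+Br^2/T\big).$$

The second bounds the *sum* of the oscillations over many scales. It is essential that the constant does not depend on the number of scales.

**Proposition 4.3.** *There is $C$ with the following property. Let $n\ge1$, let $\epsilon>0$ be small depending on $n$, and let $L$ be a power of $2$ that is large depending on $n$ and $\epsilon$. Then, with $\ell=\lfloor\epsilon L\rfloor$,*
$$\sum_{k=0}^n\mathcal O_\ell(2^{-k}L)\le C\,\Omega,\qquad\Omega:=\omega(4L)+BL^2\big(\ell^{-d-2}+1/T\big).$$

*Proof of Proposition 4.1.* The moment bound gives $\mathcal O_\ell\lesssim B$. Proposition 4.2 with $\gamma=8^{-3}$ therefore yields
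$$\omega(r)\le8^{-3}\omega(8r)+CB(1+r^2/T).$$
By (3.6), $\omega(r)\lesssim Br^2$. Iterating toward large scales proves (4.1).

Next apply Proposition 4.2 with $\gamma=\frac12$, $\ell=\lfloor\epsilon L\rfloor$ and $r=2^{-k}L$, and sum over $2\le k\le n$. The terms $\frac12\omega(8r)$ are absorbed by the left-hand side, except for three that are $O(\omega(4L))$. With Proposition 4.3 we obtain
$$\sum_{k=2}^n\omega(2^{-k}L)\le C\,\omega(4L)+C_nB\big(L^{-d}+L^2/T\big),$$
where $C$ does not depend on $n$. Fix $n\ge2C+1$. Then for each large dyadic $L$ there is a dyadic $L'\in[2^{-n-2}L,L/16]$ with
$$\omega(L')\le\tfrac12\omega(L)+CB\big(L^{-d}+L^2/T\big).$$

Put $\alpha=1/(n+2)$, so that $\frac12\le(L'/L)^\alpha$. Start from a dyadic $L_0\le\sqrt T$ and define $L_{i+1}=L_i'$. Then
$$L_{i+1}^{-\alpha}\omega(L_{i+1})\le L_i^{-\alpha}\omega(L_i)+CB\,L_i^{-\alpha}\big(L_i^{-d}+L_i^2/T\big).$$
Summing over $i$ and using (4.1) gives $\omega(L_i)\lesssim B((L_i/L_0)^\alpha+L_i^{-d})$.

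The ratios $L_i/L_{i+1}$ are bounded and $\mathcal D$ is monotone, so this bound extends to all large $r\le L_0$. Bounded values of $r$ are covered by (3.6). Choose $L_0$ of order $\sqrt T$, or let $L_0\to\infty$ if $T=\infty$. ∎

### 4.1. Proof of Proposition 4.2

Assume $\sqrt r\le\ell\le r/100$ and take $u=u^{\Lambda_{8r}}$. Put
$$\mathcal X=r^d\mathcal O_\ell(4r)+\ell^2\mathcal D(8r)+B(r/\ell)^d .$$
We show that
$$\mathcal D(r)\lesssim r^{-1}\big(\mathcal D(8r)\,\mathcal X\big)^{1/2}+Br^d/T.\tag{4.3}$$
After multiplication by $r^{2-d}$, the first term on the right is of order
$$\omega(8r)^{1/2}\big(\mathcal O_\ell(4r)+(\ell/r)^2\omega(8r)+B\ell^{-d}\big)^{1/2}.$$
The proposition then follows from Young's inequality.

**Step 1. The reference field.** Since $\nu$ may be a mixture, we compare it with a Gibbs measure whose field is read off from the configuration. Define $Z$ by
$$m(Z)=(K_{\lfloor r/4\rfloor}*\rho)_0 .$$
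Then $Z$ is a function of $x_{\Lambda_{r/3}}$, with $\mathbb EZ^2\lesssim B$ and $|D_eZ|\lesssim r^{-d-1}$. Let $\bar P=\operatorname{avg}_{\Lambda_{4r}}P$. Lemma 3.7, (3.8) and Jensen's inequality give
$$r^d\,\mathbb E|Z-\bar P|^2+\sum_{j\in\Lambda_{4r}}\big(\varepsilon_j+\mathbb E|P_j-Z|^2+\mathbb E|\rho_j-m(Z)|^2\big)\lesssim\mathcal X.\tag{4.4}$$

**Step 2. The entropy balance.** Let $A=\Lambda_a$ with $r<a\le2r$, and let $V=\log\mu_A^Z(x_A)$. Define
$$\delta_i^a=\mathbb E[p_i|x_A]-\mu^Z(p_i|x_A),\qquad\Theta_a=\sum_{j\in A}(x_j-m(Z))+S_A(x_A,Z).$$
By Lemma 3.1(iv), for all $i\in\mathbb Z^d$,
$$\partial_i(\log\nu_A-V)=u_i^A-Z-\delta_i^a-\Theta_a\,\partial_iZ .$$

By (3.1), $|\partial V|\lesssim|x_A|+r^{d/2}$. Thus $V$ is admissible, and $|\nu(V)-\nu_0(V)|\lesssim Br^d$ when $T<\infty$. Subtract (3.4) for $V$ from (3.5). All sums run over the edges that meet $A$, and we obtain
$$\mathcal D(r)\le\sum_e\mathbb E|\nabla_eu^A|^2\le\sum_e\mathbb E[\nabla_eu\,\nabla_e\delta^a]+\mathbb E\Big[\Theta_a\sum_e\nabla_eu\,D_eZ\Big]+\frac{CBr^d}T.\tag{4.5}$$
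On the right we replaced $u^A$ by $u$, since the other factors are functions of $x_A$. We now average (4.5) over $a$.

**Step 3. The boundary term.** We have $\delta_i^a=0$ if $i\in A\setminus A^\circ$. So the first term involves only sites and edges within distance $R+1$ of the boundary of $A$, and each of them occurs for $O(1)$ values of $a$. For such a site $i$, the cube at distance $5\ell$ in an outward direction misses $A$. Lemma 3.8 and (4.4) give
$$\sum_a\sum_i\mathbb E|\delta_i^a|^2\lesssim\mathcal X .$$
The average of the first term is therefore $O(r^{-1}(\mathcal D(8r)\mathcal X)^{1/2})$.

**Step 4. The motion of $Z$.** The sum $\sum_e\nabla_eu\,D_eZ$ has second moment $O(r^{-d-2}\mathcal D(8r))$. It remains to show that the average $\bar\Theta$ of the $\Theta_a$ satisfies
$$\mathbb E\bar\Theta^2\lesssim r^d\mathcal X.\tag{4.6}$$

Let $\zeta$ be the average of the indicator functions of the cubes $\Lambda_a$, and let $\bar S$ be the average of the $S_{\Lambda_a}$. Then
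$$\bar\Theta=\sum_j\zeta_j(\rho_j-m(Z))+\Phi,\qquad\Phi=\bar S+\sum_j(\zeta-K*\zeta)_j(x_j-m(Z)).$$
The first sum obeys (4.6) by (4.4).

For fixed $Z$, the function $\Phi$ has mean zero under $\mu^Z$. It depends only on the spins in $\Lambda_{2r+\ell}\setminus\Lambda_{r-\ell}$, and its partial derivatives are $O(\ell/r)$. We apply Lemma 3.6 with $Q=\Lambda_{3r}\setminus\Lambda_{r/2}$, $D=\Lambda_{3r+R}$ and $\sigma=Z$. By Lemma 3.1(ii), $\mathbb E\bar\Phi^2\lesssim Be^{-cr}$. Hence
$$\mathbb E\Phi^2\lesssim\ell^2r^{d-2}(I+1)+B .$$

The cube $\Gamma=5re_1+\Lambda_r$ misses $D$. As in (3.9),
$$u_j^D-Z=\mathbb E\big[u_j-\operatorname{avg}_\Gamma u+(\operatorname{avg}_\Gamma p-\bar P)+(\bar P-Z)\,\big|\,x_D\big].$$
The lattice Poincaré inequality, (3.7) and (4.4) give $I\lesssim r^2\mathcal D(8r)+1+\mathcal X$. Thus $\mathbb E\Phi^2\lesssim r^d\mathcal X$. This proves (4.6), and hence (4.3). ∎

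### 4.2. Proof of Proposition 4.3

Formally, $\partial_t\rho=\Delta P$ and $\rho=m(P)$. We test this equation with a free energy weighted by a Green function. The equation of state holds only approximately, and we cannot differentiate its error. We therefore use a Moreau–Yosida regularization of the free energy, which lets monotonicity absorb the error.

Put $\theta=2^{-n}$. Constants that depend on $n$ are written $C_\theta$. We take $u=u^{\Lambda_{4L}}$. By (3.8) and Lemma 3.7,
$$L^{2-d}\sum_{e\subset\Lambda_{2L}}\mathbb E|\nabla_eP|^2\lesssim\Omega,\qquad L^{-d}\sum_{j\in\Lambda_{2L}}\mathbb E|\rho_j-m(P_j)|^2\lesssim(\ell/L)^2\,\Omega.\tag{4.7}$$

**Step 1. The weight.** For $y\in[-2,2]^d$ let $\langle y\rangle=(\theta^2+|y|_2^2)^{1/2}$ and
$$G(y)=\int_{\langle y\rangle}^{3d+1}\big(t^{1-d}+t^{3/2-d}\big)\,dt .$$
The gradient of $G$ is $-y(\langle y\rangle^{-d}+\langle y\rangle^{1/2-d})$. Hence, uniformly in $\theta$,
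$$-\Delta G\ge\tfrac12\langle y\rangle^{1/2-d},\qquad1\lesssim G\lesssim\langle y\rangle^{1-d},\qquad G\gtrsim\sum_{k=0}^n2^{k(d-2)}\mathbf 1_{\{|y|\le2^{-k}\}}.$$

Choose smooth cutoffs $0\le\chi_1\le\chi\le1$ as follows. The function $\chi$ equals $1$ on $[-\frac32,\frac32]^d$ and is positive exactly on $(-2,2)^d$. The function $\chi_1$ equals $1$ near $[-1,1]^d$ and is supported in $(-\frac32,\frac32)^d$. Set
$$\varphi_j=L^{2-d}(\chi G)(j/L),\qquad\psi_j=L^{2-d}(\chi_1G)(j/L),\qquad q_j=\tfrac14L^{-d}\langle j/L\rangle^{1/2-d}.$$
For large $L$ these weights have the following properties.

- **(a)** $\sum\varphi_j$ is of order $L^2$, and $\varphi_j\gtrsim\sum_{k=0}^n(2^{-k}L)^{2-d}\mathbf 1_{\Lambda_{2^{-k}L}}(j)$.
- **(b)** $-\Delta\psi\ge q$ on $\Lambda_L$, and $|\Delta\psi|\lesssim L^{-2}\varphi$ outside $\Lambda_L$.
- **(c)** $L|\nabla\psi|+L^2|\Delta\psi|\le C_\theta\varphi$, and $c\le L^{d-2}\varphi\le C_\theta$ on and next to the support of $\psi$.
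- **(d)** $|\nabla_e(\varphi-\psi)|^2\lesssim L^{-d}\bar\varphi_e$.
- **(e)** For fixed $\eta\in(0,\frac12)$, $\;L^{-2}\sum_{\Lambda_{\eta L}}\varphi+L^{-4}\sum_{\Lambda_{\eta L}}\varphi^2/q\lesssim\eta$.

Property (d) holds because $(\chi-\chi_1)G$ is nonnegative and $C^2$ uniformly in $\theta$, so its square root is Lipschitz. Property (e) follows from $G\lesssim\langle y\rangle^{1-d}$.

**Step 2. The test function.** Let $\Pi$ be a primitive of $m$, and let $\Pi^*$ be its Legendre transform. Put $\tau=\kappa L^2$, where $\kappa>0$ will be small. Define
$$F_0(\rho)=\max_\lambda\Big\{\sum_j\varphi_j\big(\lambda_j\rho_j-\Pi(\lambda_j)\big)-\frac\tau2\sum_e\bar\varphi_e|\nabla_e\lambda|^2\Big\},$$
$$F=F_0(\rho)-\Big(\sum\varphi_j\Big)\Pi^*(\bar\rho),\qquad\bar\rho=\frac{\sum\varphi_j\rho_j}{\sum\varphi_j}.$$
Here $\lambda$ lives on the endpoints of the edges with $\bar\varphi_e>0$. The maximizer is unique, and from now on $\lambda$ denotes it. For every lattice function $f$ it satisfies
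$$\sum_j\varphi_j\big(\rho_j-m(\lambda_j)\big)f_j=\tau\sum_e\bar\varphi_e\,\nabla_e\lambda\,\nabla_ef.\tag{4.8}$$

In this proof, define $Z$ by $m(Z)=\bar\rho$, and put
$$w=\lambda-Z,\qquad f=P-\lambda .$$
Then $\partial F/\partial\rho_j=\varphi_jw_j$. Since $\Pi$ is uniformly convex, $F$ has a Lipschitz gradient, and its second derivative in a direction $v$ is at most $C\sum\varphi_jv_j^2$. Taking $\lambda$ constant shows that $F\ge0$, with equality for constant $\rho$. It follows that
$$0\le F\lesssim\sum\varphi_j\rho_j^2,\qquad\sum_eD_e^2F\le CL^2\ell^{-d-2}.$$
Insert $F$ into (3.4), and use (3.3) to replace $u$ by $p$. This gives
$$\mathbb E\sum_e\nabla_eP\;\nabla_e(\varphi w)=\mathbb E\sum_eD_e^2F+\frac{\nu_0(F)-\nu(F)}T\le C\Omega.\tag{4.9}$$

**Step 3. Coercivity.** We split the left-hand side of (4.9) according to
$$\nabla(\varphi w)=\bar\varphi\nabla\lambda+\bar w\nabla\psi+\bar w\nabla(\varphi-\psi).$$

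For the first part we use $\nabla P=\nabla\lambda+\nabla f$ and (4.8). Since $(m(P)-m(\lambda))f\ge cf^2$,
$$\sum\bar\varphi\,\nabla\lambda\,\nabla P\ge\sum\bar\varphi|\nabla\lambda|^2+\frac1\tau\sum\varphi\big(cf^2-C|\rho-m(P)|^2\big).$$

For the second part, summation by parts gives
$$\sum\bar w\,\nabla\psi\,\nabla P=\sum(-\Delta\psi)\big(\tfrac12w^2+wf\big)-\sum\bar f\,\nabla\psi\,\nabla\lambda .$$
By (b), (c) and Young's inequality, this is at least
$$\frac14\sum_{\Lambda_L}qw^2-\frac14\sum\bar\varphi|\nabla\lambda|^2-\frac{C_\theta}{L^2}\sum\varphi f^2-\frac C{L^2}\sum_{\Lambda_L^c}\varphi w^2 .$$

The third part is supported outside $\Lambda_L$. By (d), its absolute value is at most a constant times
$$L^{2-d}\sum_{e\subset\Lambda_{2L}}|\nabla_eP|^2+L^{-2}\sum_{\Lambda_L^c}\varphi w^2+L^{-2}\sum\bar\varphi|\nabla\lambda|^2 .$$
Here we expressed $\bar w_e$ through $\nabla_e\lambda$ and the value of $w$ at the endpoint where $\varphi$ is larger.

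Define
$$\mathcal G=\mathbb E\Big[\sum\bar\varphi|\nabla\lambda|^2+\sum_{\Lambda_L}qw^2+\frac1\tau\sum\varphi f^2\Big],$$
which is finite. Take $\kappa$ small depending on $\theta$. Combining the three bounds with (4.7) and (4.9) gives
$$\mathcal G\lesssim\Big(1+\frac{C_\theta\,\epsilon^2}\kappa\Big)\Omega+L^{-2}\,\mathbb E\sum_{\Lambda_L^c}\varphi w^2.\tag{4.10}$$
Once $\kappa$ is fixed, we take $\epsilon$ so small that the bracket is at most $2$.

**Step 4. The outer term.** Let $\bar P=\operatorname{avg}_{\Lambda_{2L}}P$ and $\eta\in(0,\frac12)$. Outside $\Lambda_{\eta L}$ we have $\varphi\le C_\eta L^{2-d}$. By (4.7) and the lattice Poincaré inequality,
$$L^{-2}\,\mathbb E\sum_{\Lambda_{\eta L}^c}\varphi|\lambda-\bar P|^2\le C_\eta\Omega+2\kappa\mathcal G.\tag{4.11}$$

Testing (4.8) with a constant shows that $m(Z)$ is the $\varphi$-weighted average of $m(\lambda)$. Hence
$$|Z-\bar P|\lesssim L^{-2}\sum\varphi|\lambda-\bar P| .$$
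By (e), the sites of $\Lambda_{\eta L}$ contribute at most
$$C\Big(\eta\sum_{\Lambda_L}qw^2\Big)^{1/2}+C\eta|Z-\bar P| .$$
The other sites are controlled by (4.11). For small $\eta$ we get $\mathbb E|Z-\bar P|^2\lesssim C_\eta\Omega+(\kappa+\eta)\mathcal G$.

The last term in (4.10) satisfies the same bound. Choose $\eta$ small, independently of $\theta$, and then $\kappa$ small. We conclude that $\mathcal G\lesssim\Omega$.

**Step 5. Conclusion.** Write $P=\lambda+f$, and apply the lattice Poincaré inequality to $\lambda$ in each cube $\Lambda_{2^{-k}L}$. By (a),
$$\sum_{k=0}^n\mathcal O_\ell(2^{-k}L)\lesssim\mathbb E\sum\bar\varphi|\nabla\lambda|^2+\frac{C_\theta}{L^2}\,\mathbb E\sum\varphi f^2\le(1+C_\theta\kappa)\,\mathcal G\lesssim\Omega ,$$
provided that $\kappa$ was chosen with $C_\theta\kappa\le1$. ∎

## 5. Proof of Theorem 2.3, Corollary 2.5 and Theorem 2.7

We first show that small entropy production implies local equilibrium.

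**Lemma 5.1.** *If $\nu$ is $(T,B)$-stationary and $g$ is a local Lipschitz function, then*
$$\big|\nu(g)-\mathbb E\,\mu^{P_0^\ell}(g)\big|^2\lesssim\ell^2\mathcal D(20\ell)+B\ell^{-d}.$$

*Proof.* Apply Lemma 3.8 with $i=0$, $k'=-5\ell e_1$, $A=(k'+\Lambda_\ell)^+$ and $\sigma=P_{k'}$. For $j\in\Lambda_\ell$ we have
$$\mathbb E|P_j-\sigma|^2\lesssim\varepsilon_j\lesssim\ell^2\mathcal D(20\ell)+B\ell^{-d}.$$
By Lemma 3.1(ii), $\mu^\sigma(g|x_A)-\mu^\sigma(g)$ has $L^2$ norm $O(\sqrt B\,e^{-c\ell})$. By Lemma 3.1(iii), we may replace $\sigma$ by $P_0$. ∎

*Proof of Theorem 2.3.* Each $\mu^\sigma$ is stationary, by integration by parts. A mixture has bounded second moments exactly when $\pi$ has a finite second moment.

Conversely, let $\nu$ be stationary with bounded second moments. Then $\nu$ is $(\infty,B)$-stationary for some $B$, and (4.2) gives $\mathcal D(r)\lesssim Br^{-2}$. Since $\mathcal D$ is nondecreasing, it vanishes identically.

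The variables $P_0^\ell$ are bounded in $L^2(\nu)$. Along a subsequence they converge in law to a measure $\pi$ with finite second moment. Lemma 5.1 gives $\nu(g)=\int\mu^\sigma(g)\,\pi(d\sigma)$ for all bounded local Lipschitz functions $g$. ∎

*Proof of Corollary 2.5.* Let $\nu$ be a canonical Gibbs measure with bounded second moments. For $e=(i,j)$, condition on $x_i+x_j$ and on all the other spins. Integration by parts along the remaining line gives $\nu(D_e^2F-\nabla_ep\,D_eF)=0$. So $\nu$ is stationary.

Each $\mu^\sigma$ is a canonical Gibbs measure, and it has mean spin $m(\sigma)$ by Lemma 3.1(i). Since $m$ is a bijection, a mixture has mean spin $m_0$ if and only if $\pi$ is the point mass at $m^{-1}(m_0)$. ∎

*Proof of Theorem 2.7.* Constants may now depend on the initial moment bound and on $a$, and in part (ii) also on the hypothesis made there.

**Step 1. Almost stationarity.** Write $p=Mx+p^b$ with $p^b$ bounded. For a deterministic time $s$,
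$$x(s)=e^{s\Delta M}x(0)+\int_0^s\Delta e^{(s-s')\Delta M}p^b(x(s'))\,ds'+\text{a centered Gaussian field}.$$
The Gaussian field has variance at most $(M^{-1})_{00}$. The symbol of $-\Delta M$ is smooth and comparable to $|\xi|^2$ on $[-\pi,\pi]^d$. Fourier inversion therefore bounds the $\ell^1$ norms of the kernels of $e^{s\Delta M}$ and $(1+s)\Delta e^{s\Delta M}$ uniformly in $s$. Hence
$$\sup_i\mathbb E\,x_i(s)^2\lesssim\log^2(2+s).$$

Let $\nu_0$ be the law of $x(1)$, and let $A$ be a cube. Apply Girsanov's theorem to the currents through the edges that meet $A$. Given $x(0)$, the law of $x_A(1)$ then has expected relative entropy $O(|A|)$ with respect to the Gaussian $\mathcal N(x_A(0),2\mathsf a)$. Here $\mathsf a$ is the matrix in the proof of Lemma 3.3, and $\det\mathsf a\ge1$ by the matrix-tree theorem. By convexity, $\int\nu_{0,A}\log\nu_{0,A}\lesssim|A|$.

By Itô's formula, the law $\nu$ of $x(1+t)$ is thus $(T,B)$-stationary with $B=C\log^2T$. The law of $t$ conditioned on $t\ge1$ is that of $1+t$, and the event $t<1$ contributes $O(1/T)$. So it suffices to prove both claims for $\nu$. Below, $\kappa>0$ may change from line to line.

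**Step 2. Proof of (i).** Let $r=\lceil T^\beta\rceil$, where $\beta\in(0,a)$ satisfies $\beta(d+\alpha)\le\alpha/2$. By (4.2), $\mathcal D(r)\lesssim Br^{-2}$. Lemma 5.1 with $\ell_0=\lfloor\sqrt r\rfloor$ gives
$$\big|\nu(g)-\mathbb E\,\mu^{P_0^{\ell_0}}(g)\big|\lesssim T^{-\kappa}.$$

By (3.7), $\mathbb E|P_0^s-P_0^{s'}|^2\lesssim\omega(4s)+s^{-d}$ for $s\le s'\le2s$. Sum the square roots over dyadic scales between $\ell_0$ and $\ell=\lceil T^a\rceil$, and use (4.2). We obtain
$$\big|\nu(g)-\mathbb E\,\mu^{P_0^\ell}(g)\big|\lesssim T^{-\kappa}.\tag{5.1}$$
Finally, Lemma 3.7 and (4.2) give $\mathbb E|\rho_0^\ell-m(P_0^\ell)|^2\lesssim B\ell^{-d}+\omega(20\ell)\lesssim T^{-\kappa}$. This proves (i).

**Step 3. Proof of (ii).** It remains to identify the density on the diffusive scale. We use a localized $H^{-1}$ estimate, in the spirit of [GOVW]. Let $\ell=\lceil T^{2/5}\rceil$ and $L=\lceil N\sqrt T\rceil$, where $N$ is a large constant. Put
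$$y=\rho^\ell-m(\sigma),\qquad h=P^\ell-\sigma,\qquad Y=\sup_kL^{-d}\sum_{j\in k+\Lambda_L}\mathbb E\,h_j^2<\infty .$$

Let $\chi$ be a smooth cutoff on the scale $L$, equal to $1$ on $\Lambda_L$ and supported in $\Lambda_{2L}$. With the inner product and norm of $\ell^2(\mathbb Z^d)$, define
$$v=(L^{-2}-\Delta)^{-1}(\chi y),\qquad F=\langle\chi y,v\rangle=\|\nabla v\|^2+L^{-2}\|v\|^2\le L^2\|\chi y\|^2 .$$
This is a quadratic function of finitely many spins, and $\mathcal LF=2\langle v,\chi\Delta h\rangle+O(L^{d+2}\ell^{-d-2})$. Summation by parts and Young's inequality give
$$2\langle v,\chi\Delta h\rangle\le-2\langle\chi y,\chi h\rangle+\frac FT+\frac{CT}{L^2}\sum_{\Lambda_{3L}}h_j^2 .$$

We have $y_jh_j\ge ch_j^2-C|\rho_j-m(P_j)|^2$. By Lemma 3.7, (3.8) and (4.1), the average of $\mathbb E|\rho_j-m(P_j)|^2$ over $\Lambda_{2L}$ is $O(B\ell^2/T+B\ell^{-d})$. Now use $\nu(\mathcal LF)=(\nu(F)-\nu_0(F))/T$. The same computation applies around every site $k$, so
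$$Y\le\frac C{N^2}\,Y+C_N\Big(\sup_j\nu_0(y_j^2)+T\ell^{-d-2}+\frac{B\ell^2}T+B\ell^{-d}\Big).$$
The field $\rho^\ell$ changes by $O(1/\ell)$ in $L^2$ between the times $0$ and $1$. Hence $\nu_0(y_j^2)\lesssim\ell^{-b}+\ell^{-2}$. For large $N$ we conclude that $Y\lesssim T^{-\kappa_1}$ for some $\kappa_1>0$.

Choose $a\in(\frac25,\frac12)$ with $d(\frac12-a)<\kappa_1$, and let $s=\lceil T^a\rceil$. By (3.7) and (4.2),
$$\mathbb E|P_0^s-\sigma|^2\lesssim(L/s)^dY+\omega(4s)+s^{-d}\lesssim T^{-\kappa}.$$
Together with (5.1) at the scale $s$ and Lemma 3.1(iii), this proves (ii). ∎
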